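\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\doo}{\partial}
\newcommand*{\ol}[1]{\overline{#1}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cQ}{\mathcal{Q}}
\newcommand*{\bX}{\mathbf{X}}
\newcommand*{\Eo}{E_{\mathrm{out}}}

\newtheorem{theorem}{Theorem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Calder\'on problem for the $p$-Laplacian]{Calder\'on problem for the $p$-Laplacian: Runge approximation and measurements on one boundary patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

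\begin{document}

\begin{abstract}
We prove the Runge approximation property for the $p$-Laplace equation with a smooth conductivity, for all $p\neq 2$ and in all dimensions. The proof does not use unique continuation. We apply it to the Calder\'on problem with measurements on an arbitrarily small boundary patch. Combined with a recent local extension theorem for Riemannian metrics, which we quote, it shows that these measurements determine a smooth conductivity everywhere when $d\geq3$. Independently of that theorem, we obtain uniqueness for ordered conductivities and for conductivities known near the boundary. We also show that if two bounded measurable conductivities give the same measurements on a Lipschitz patch and their difference is $C^k$ near it, then the difference vanishes to order $k$ on the patch.
\end{abstract}

\maketitle

\section{Introduction}
Fix an exponent $1<p<\infty$ with $p\neq2$ and a bounded connected open set $\Omega\subset\R^d$, $d\geq2$. A \emph{conductivity} is a measurable function that is bounded above and below by positive constants. For $f\in W^{1,p}(\Omega)$ the problem
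\begin{equation}\label{eq:p-laplace}
\begin{cases}
\dive\left(\gamma|\nabla u|^{p-2}\nabla u\right)=0&\text{in }\Omega,\\
u-f\in W^{1,p}_0(\Omega)
\end{cases}
\end{equation}
has exactly one weak solution $u_f$, the minimiser of $\int_\Omega\gamma|\nabla u|^p\,dx$.

Let $O$ be an open ball centred on $\doo\Omega$ such that, after a rotation, $\Omega\cap O$ is the part of $O$ above a Lipschitz graph. Measurements are made on $\Gamma=\doo\Omega\cap O$. Nothing is assumed about the rest of the boundary. We call a conductivity \emph{smooth} if it is the restriction of a function in $C^\infty(\Omega\cup O)$.

\begin{defin}[Local Dirichlet to Neumann map]
For $f,g\in W^{1,p}(\R^d)$ with compact support in $O$ we set
\[
\langle\Lambda^\Gamma_\gamma(f),g\rangle=\int_\Omega\gamma|\nabla u_f|^{p-2}\nabla u_f\cdot\nabla g\,dx .
\]
\end{defin}
We use this map (the DN map) only through the minimal energies $\langle\Lambda_\gamma^\Gamma(f),f\rangle$.

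\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $\gamma_1,\gamma_2$ be smooth conductivities. If $\Lambda^\Gamma_{\gamma_1}=\Lambda^\Gamma_{\gamma_2}$, then $\gamma_1=\gamma_2$ in $\Omega$.
\end{theorem}

The last step of the proof relies on theorem~\ref{thm:extension}, a local extension theorem from the preprints \cite{OpenAI,QXZZ}. Section~\ref{sec:previous} describes the form in which we take it. None of the following three theorems depends on it. The first is our main tool.

\begin{theorem}[Runge approximation]\label{thm:runge}
Let $\gamma$ be smooth, and let $K\subset\Omega$ be compact with $\Omega\setminus K$ connected. Suppose $u$ solves the equation in \eqref{eq:p-laplace} in a neighbourhood of $K$. Then there are $f_n\in W^{1,p}(\R^d)$ with compact support in $O$ such that $u_{f_n}\to u$ and $\nabla u_{f_n}\to\nabla u$ in $L^p(K)$.
\end{theorem}

\begin{theorem}\label{thm:special}
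Let $\gamma_1$ be smooth and suppose $\Lambda^\Gamma_{\gamma_1}=\Lambda^\Gamma_{\gamma_2}$. Then $\gamma_1=\gamma_2$ almost everywhere in each of the following cases:
\begin{enumerate}
\item $\gamma_2$ is any conductivity with $\gamma_2\leq\gamma_1$.
\item $\gamma_2$ is smooth, and $\gamma_1=\gamma_2$ outside a smooth domain $\Omega'\Subset\Omega$ for which $\Omega\setminus\ol{\Omega'}$ is connected.
\end{enumerate}
\end{theorem}

\begin{theorem}[Boundary determination]\label{thm:boundary}
Let $\gamma_1,\gamma_2$ be any conductivities with $\Lambda^\Gamma_{\gamma_1}=\Lambda^\Gamma_{\gamma_2}$, and let $k\geq0$. If $\gamma_1-\gamma_2$ agrees in $\Omega\cap O$ with a function in $C^k(O)$, then all derivatives of that function of order at most $k$ vanish on $\Gamma$.
\end{theorem}

Salo and Zhong \cite{SZ} introduced the problem and recovered $\gamma|_{\doo\Omega}$ by means of the oscillating solutions of Wolff \cite{Wolff}. Brander \cite{Brander} recovered $\nabla\gamma|_{\doo\Omega}$ for $C^{1,\beta}$ conductivities on $C^{2,\beta}$ domains from measurements on the whole boundary. His theorem is contained in the case $k=1$ of theorem~\ref{thm:boundary}. Higher derivatives were obtained for $C^\infty$ conductivities and domains in \cite[proposition 2.4]{QXZZ}, following \cite{CF}.

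The earlier uniqueness results in the interior use the whole boundary. Guo, Kar and Salo \cite{GKS} treated ordered conductivities in the plane, and in higher dimensions under a smallness condition. They pointed out that neither unique continuation nor Runge approximation was known for $d\geq3$. C\^arstea and Feizmohammadi \cite{CF} proved uniqueness for smooth conductivities in the plane, and Lin and Lin \cite{LL} proved local rigidity results in higher dimensions. The strongest result so far is uniqueness for smooth conductivities on smooth domains when $d\geq3$. It is due to Qiu, Xu, Zhao and Zhou \cite{QXZZ}, who report that a preprint of Colbrook states the same result. Their proof linearises at a solution without critical points, whose boundary values are not supported in a prescribed patch.

When $p=2$, Runge approximation goes back to Lax and Malgrange \cite{Lax,Malgrange} and is dual to unique continuation. Its use for the Calder\'on problem in \cite{KV,AU} is the model for theorem~\ref{thm:special}. Uniqueness from one patch for smooth coefficients in the linear case with $d\geq 3$ is proved in \cite{OpenAI}.

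Our proof of theorem~\ref{thm:runge} needs $p\neq2$. In a layer where a solution of Wolff type dominates, the linearised equation has a drift of size $(p-2)/h$, where $h$ is the wavelength. The drift carries a slowly varying voltage across the layer if $p>2$, and a slowly varying current if $p<2$. The inner face of the layer then acts as a new boundary on which data can be prescribed. Spherical layers let us move this boundary along any path, as poles are moved in Runge's theorem. We borrow the construction of the oscillating background from \cite[section 2]{QXZZ} and adapt it to spherical geometry.

We do not prove uniqueness in the interior at the regularity of \cite{Brander}. For $d=2$ we prove it only in the cases of theorem~\ref{thm:special}.

Section~\ref{sec:prelim} contains notation and elementary lemmata, and section~\ref{sec:previous} the two theorems that we quote. The layers are built in section~\ref{sec:layer} and used for approximation in section~\ref{sec:runge}. The inverse problem is treated in section~\ref{sec:proof}.

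\section{Preliminaries}\label{sec:prelim}
We write $q=p-2$ and $\kappa=\sqrt{p-1}$. We use the standard inequality
\begin{equation}\label{eq:bregman}
\cB(\xi,\eta):=\frac{|\xi+\eta|^p-|\xi|^p}{p}-|\xi|^{p-2}\xi\cdot\eta\ \asymp\ (|\xi|+|\eta|)^{p-2}|\eta|^2 .
\end{equation}
Where $\gamma$ is smooth, solutions satisfy interior $C^{1,\alpha}$ estimates \cite{Tolksdorf}, and they are smooth where their gradient does not vanish.

Let $\gamma$ be a conductivity on a bounded open set $G$. For $u\in W_0^{1,p}(G)$ and measurable $K\subset G$ put
\begin{gather*}
E(u)=\frac1p\int_G\gamma|\nabla u|^p\,dx,\qquad \mathcal W_K=\{w\in W^{1,p}_0(G);\ w=0\text{ a.e.\ in }K\},\\
E^K(u)=\min_{w\in \mathcal W_K}E(u+w),\qquad D^K(u)=E(u)-E^K(u).
\end{gather*}
We call $u$ a \emph{$K$-minimiser} if $D^K(u)=0$. It then solves the equation in $G\setminus\ol K$. Each class $u+\mathcal W_K$ contains exactly one $K$-minimiser. A subscript $j$ on $E$ or $D$ refers to $\gamma_j$.

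\begin{lemma}\label{lemma:energy}
\begin{enumerate}
\item $E^K$ is continuous. If $K\subset K'$, then $D^{K'}\leq D^K$ and $E^K(u)=\min_{w\in\mathcal W_K}E^{K'}(u+w)$.
\item Let $U\subset G$ be open. If $K_n\subset U$ and every compact subset of $U$ lies in $K_n$ for all large $n$, then $E^{K_n}(u)\to E^U(u)$.
\item Suppose $D^{K_n}(v_n)\to0$, and let $\tilde v_n$ be the $K_n$-minimiser in $v_n+\mathcal W_{K_n}$. If $\nabla v_n$ is bounded in $L^p(S)$ for some $S\subset G$, then $\nabla v_n-\nabla\tilde v_n\to0$ in $L^p(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $(E^K)^{1/p}$ is a continuous seminorm, and $\mathcal W_{K'}\subset\mathcal W_K$. This gives (1). In (2) we have $E^{K_n}\leq E^U$, and weak limits of the minimising functions $w_n$ lie in $\mathcal W_U$. In (3) let $\eta_n=\nabla v_n-\nabla\tilde v_n$. Then $D^{K_n}(v_n)=\int\gamma\cB(\nabla\tilde v_n,\eta_n)$. By \eqref{eq:bregman} the integrand is at least $c_\theta|\eta_n|^p$ where $|\eta_n|\geq\theta|\nabla v_n|$. The rest of $S$ contributes $O(\theta^p)$ to $\int_S|\eta_n|^p$, and $\theta>0$ is arbitrary.
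\end{proof}

We use Wolff's solution in the parametrisation of \cite{QXZZ}. Put $\ell(\alpha)=\cos^2\alpha+(p-1)\sin^2\alpha$, and define functions of $s\in\R$ by
\[
\alpha'=\frac{\kappa^2}{\ell(\alpha)},\quad\alpha(0)=0,\qquad \rho=\exp\Big(\frac{q\sin^2\alpha}{2\kappa^2}\Big),\qquad a=\rho\cos\alpha .
\]
Then $\alpha(s+T)=\alpha(s)+2\pi$ with $T=\pi p/\kappa^2$. Differentiation gives
\begin{equation}\label{eq:wolff}
\frac{\rho'}\rho=\frac{q\sin\alpha\cos\alpha}{\ell},\qquad a'=-\rho\sin\alpha,\qquad(\rho^{p-1}\sin\alpha)'=(p-1)\rho^{p-1}\cos\alpha .
\end{equation}
Hence $e^ta(s)$ is $p$-harmonic in the $(t,s)$-plane. Set $X=t+\log\rho$ and $Y=\alpha/\kappa$. Then $s-\lambda Y$ is periodic, where $\lambda=p/(2\kappa)$. The linearisation at $e^ta(s)$ has the coefficient matrix $e^{qX}(I+q\,n\otimes n)$ with $n=(\cos\alpha,-\sin\alpha)$. The Jacobian matrix $M=\doo(X,Y)/\doo(t,s)$ satisfies
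\begin{equation}\label{eq:straight}
M(I+q\,n\otimes n)M^T=\frac{\kappa^2}{\ell}I,\qquad\det M=\frac\kappa\ell .
\end{equation}
The linearised operator is therefore
\begin{equation}\label{eq:L0}
L_0=\frac{\kappa^2}{\ell}e^{qX}\left(\doo_X^2+\doo_Y^2+q\doo_X\right).
\end{equation}

\section{Previous results on interior determination}\label{sec:previous}
The first result is used only for theorem~\ref{thm:special}(2).

\begin{theorem}[\cite{CF} for $d=2$, {\cite[theorem 1.1]{QXZZ}} for $d\geq3$]\label{thm:full}
Let $\Omega'$ be a bounded connected open set with smooth boundary, and let $\gamma_1,\gamma_2\in C^\infty(\ol{\Omega'})$ be positive. If their DN maps on the whole boundary agree, then $\gamma_1=\gamma_2$.
\end{theorem}

The second is used only for theorem~\ref{thm:main}. A \emph{local Green kernel} of a smooth metric $g$ on an open set $N$ is a real symmetric kernel $\cG$ on $N\times N$ that is smooth off the diagonal and satisfies $-\Delta_g\cG(\cdot,y)=\delta_y$ with respect to the Riemannian volume.

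\begin{theorem}[Local extension; {\cite[section 3.1]{OpenAI}, \cite[section 3]{QXZZ}}]\label{thm:extension}
Let $d\geq3$. Let $g_1,g_2$ be smooth metrics on a neighbourhood $N$ of $0\in\R^d$ for which the coordinate functions are harmonic, and let $\cG_1,\cG_2$ be local Green kernels for them. Let $N_0\subset N$ be open and contain, near $0$, one side of a smooth hypersurface through $0$. Suppose $g_1=g_2$ on $N_0$ and $\cG_1=\cG_2$ on $N_0\times N_0$ off the diagonal. Suppose also that there are finitely many pairs $(v_1^i,v_2^i)$ such that $v_j^i$ is $g_j$-harmonic in $N$, $v_1^i=v_2^i$ on $N_0$, and the Hessians of the $v_1^i$ at $0$ span the space of symmetric matrices $H$ with $g_1^{ab}(0)H_{ab}=0$. Then $g_1=g_2$ near $0$.
\end{theorem}

In \cite{OpenAI} the $\cG_j$ are Dirichlet Green functions of compact smooth manifolds containing the charts. The passage to kernels that are only normalised locally is the subject of \cite[section 3]{QXZZ}. It is needed there for the same reason as here: the linearised equation may degenerate away from the chart. Theorem~\ref{thm:extension} is the statement of \cite{OpenAI} with this one change. It is not a quotation from \cite{QXZZ}, and we have not verified its proof. A reader who does not accept it in this form should regard theorem~\ref{thm:main} as conditional on it.

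\section{Solutions in an oscillating layer}\label{sec:layer}
In this section $y=(t,y')$ and $y'=(s,z)\in\R\times\R^{d-2}$. The variable $z$ is absent when $d=2$. Let $Q=[0,t_0]\times Q'$, where $Q'$ is a closed box. We consider the equation
\begin{equation}\label{eq:layer}
\dive\cA(y,\nabla u)=0,\qquad\cA(y,\xi)=\gamma(y)(g\xi\cdot\xi)^{q/2}g\xi,\qquad g=\diag(1,1,\mathsf k(s,z)).
\end{equation}
Here $\gamma$ and the symmetric matrix $\mathsf k$ are smooth and positive. We extend them so that each is constant for large values of its own variables. It is essential that $\mathsf k$ does not depend on $t$.

\begin{lemma}[Layer solutions]\label{lemma:layer}
Let $\varphi,\psi\in C^\infty(\R^{d-1})$. For small $h>0$ there are solutions $u_h\in C^2(Q)$ of \eqref{eq:layer} such that, with $C$ independent of $h$,
\begin{enumerate}
\item $C^{-1}e^{t/h}\leq|\nabla u_h|\leq Ce^{t/h}$ in $Q$;
\item $|u_h(0,\cdot)-\varphi|\leq Ch$ in $Q'$;
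\item if $p<2$, then $\cA_t(y,\nabla u_h)|_{t=0}\to\psi$ weakly-$*$ in $L^\infty(Q')$ as $h\to0$.
\end{enumerate}
\end{lemma}
Here $\cA_t$ is the first component of $\cA$. We first construct a purely oscillating solution $W$. That part follows \cite[section 2]{QXZZ}, where $\mathsf k=I$; the idea of perturbing Wolff's solution is credited there to \cite{GKS}. We then add the slowly varying data. We call an $h$-dependent family of functions \emph{regular} if it stays bounded after any number of applications of $h\nabla$.

\subsection{An approximate solution}
Let $b(y)$, $\theta(y)$ and $R(y,\sigma)$ be smooth and real, with $R$ being $T$-periodic in $\sigma$. Put
\[
\Phi=t+hb,\quad\Psi=s+h\theta,\quad V=a(\sigma)+hR,\qquad W_0=he^{\Phi/h}V(y,\Psi/h).
\]
By homogeneity $\dive\cA(y,\nabla W_0)=h^{-1}e^{(p-1)\Phi/h}\cE(y,\Psi/h)$, where
\[
\cE=\big((p-1)\nabla\Phi+\nabla\Psi\,\doo_\sigma+h\nabla_y\big)\cdot\cA\big(y,\,V\nabla\Phi+\doo_\sigma V\,\nabla\Psi+h\nabla_yV\big).
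\]

\begin{lemma}\label{lemma:wkb}
Given an integer $N$ and a compact set of points $y$, we can choose $b,\theta,R$ as polynomials in $h$ with smooth coefficients so that $\cE$ and all its derivatives are $O(h^N)$ on that set.
\end{lemma}
\begin{proof}
The quantity $\cE$ is a smooth function of $h,y,\sigma$ and the $2$-jets of $hb,h\theta,hR$. By \eqref{eq:wolff} it vanishes when $h$ and these jets vanish. Its derivative with respect to the jets at such a point has the form $\gamma(y)\mathcal M(R,\nabla b,\nabla\theta)$. The $z$-component of $\cA$ is small of first order and enters $\cE$ with a further small factor. So $\mathcal M$ involves neither $\mathsf k$, nor $z$-derivatives, nor $y$-derivatives of $R$. We may therefore compute it in the plane, with $\gamma=1$, with $b,\theta$ linear and with $R=R(s)$:
\[
\mathcal M=e^{-(p-1)t}L_0\big[e^t(R+ba+\theta a')\big].
\]
Let $f=b+i\theta$. Then $e^t(ba+\theta a')=e^X\re(fe^{i\kappa Y})$, and $f$ differs from $f_tX+\lambda f_sY$ by a periodic function. Since $2\kappa\lambda=p$, formula \eqref{eq:L0} gives
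\[
\mathcal M=\frac{\kappa^2\rho^{p-1}}{\ell}\Big(\doo_Y^2\tilde R+\kappa^2\tilde R+p\re\big((f_t+if_s)e^{i\kappa Y}\big)\Big),
\]
where $\tilde R-R/\rho$ is a periodic function depending linearly on $(f_t,f_s)$.

It follows that $\gamma\mathcal M=S$ can be solved on the compact set for every smooth periodic $S(y,\sigma)$. The Fourier modes $e^{\pm i\kappa Y}$ prescribe $(\doo_t+i\doo_s)f$. We solve this equation by a cutoff and the Cauchy transform, with $z$ as a parameter. The other modes then determine $R$.

For $b=\theta=R=0$ we have $\cE=O(h)$. If $\cE=O(h^{j+1})$, adding $h^j(b_1,\theta_1,R_1)$ to $(b,\theta,R)$ changes $\cE$ by $h^{j+1}\gamma\mathcal M(R_1,\nabla b_1,\nabla\theta_1)+O(h^{j+2})$. We can thus remove the term of order $h^{j+1}$, and the lemma follows by induction.
\end{proof}

\subsection{An exact solution}
We cut off $b$ and $\theta$ outside the compact set. Adding a constant to $b$ does not change $\cE$, so we may assume $b+\log\rho\geq1$. For small $h$ the formulas
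\[
X=\Phi+h\log\rho(\Psi/h),\qquad Y=h\alpha(\Psi/h)/\kappa,\qquad Z=z
\]
define a diffeomorphism $y\mapsto\bX=(X,Y,Z)$ of $\R^d$. Its derivative and that of its inverse are regular. Moreover $X>t$, and $y-(X,\lambda Y,Z)$ is $h$ times a regular function.

Put $t_1=t_0+1$. Fix an open box $Q''$ containing $\{(s/\lambda,z);(s,z)\in Q'\}$ and a smooth bounded domain $\Sigma$ with
\[
(0,t_1)\times Q''\subset\Sigma\subset\{0<X<t_1\}.
\]
Fix also balls $\Sigma_1,\Sigma_2$ with $\Sigma\Subset\Sigma_1\Subset\Sigma_2$. For small $h$ the image of $Q$ lies in $\Sigma$. We take the compact set in lemma~\ref{lemma:wkb} so large that its image covers $\Sigma_2$.

In the new coordinates the equation is $\dive\cA^*(\bX,\nabla u)=0$, where $\cA^*$ is the push-forward of $\cA$. It is regular in $\bX$ and homogeneous of degree $p-1$ in the gradient. We have $\nabla_yW_0=e^{X/h}((\cos\alpha,-\sin\alpha,0)+O(h))$ with $\alpha=\kappa Y/h$. So \eqref{eq:straight} and Taylor's formula give, with all derivatives now taken in $\bX$,
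\begin{equation}\label{eq:flux}
\cA^*(\nabla W_0+\nabla v)-\cA^*(\nabla W_0)=\gamma_0e^{qX/h}\Big((\mathsf K+h\mathsf E)\nabla v+e^{X/h}\mathcal R(\bX,e^{-X/h}\nabla v)\Big)
\end{equation}
whenever $e^{-X/h}\nabla v$ is small. Here
\[
\gamma_0=\kappa\gamma(X,\lambda Y,Z),\qquad\mathsf K=\diag(1,1,\mathsf k_h),\qquad\mathsf k_h=\kappa^{-2}\ell(\kappa Y/h)\,\mathsf k(\lambda Y,Z).
\]
The matrix $\mathsf E$ is regular. The remainder $\mathcal R$ is regular in $\bX$, and is smooth and vanishes to second order at $0$ in its second argument. The divergence of \eqref{eq:flux}, divided by $\gamma_0e^{qX/h}$, equals
\begin{equation}\label{eq:nonlinear}
Lv+h^{-1}e^{X/h}\cQ[v],\qquad\cQ[v]=\cQ(\bX,e^{-X/h}\nabla v,he^{-X/h}\nabla^2v).
\end{equation}
Here $\cQ$ vanishes to second order in its last two arguments, and
\[
L=\doo_X^2+\doo_Y^2+\dive_Z(\mathsf k_h\nabla_Z)+\frac qh\doo_X+h\mathsf E_1:\nabla^2+\mathsf E_2\cdot\nabla
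\]
with $\mathsf E_1,\mathsf E_2$ regular. For $\mu\in\R$ we have
\begin{equation}\label{eq:P}
P_\mu:=h^2e^{-\mu X/h}Le^{\mu X/h}=(h\doo_X+\mu)^2+q(h\doo_X+\mu)-H+hP',
\end{equation}
where $H=-h^2\doo_Y^2-h^2\dive_Z(\mathsf k_h\nabla_Z)$. The symbol $P'$ stands for a second order operator in $h\nabla$ with regular coefficients. Note that $H$ is symmetric and does not depend on $X$.

\begin{lemma}\label{lemma:exact}
If $N$ is large enough, then for small $h$ there is a solution $W=W_0+he^{X/h}r$ in $\Sigma_1$ with $\|r\|_{C^5}\leq h$.
\end{lemma}
\begin{proof}
We begin with a Carleman estimate for $P_1^*=(h\doo_X-p/2)^2-H-q^2/4+hP'$. Let $\tau\geq1$, and let $h\tau$ be so small that $\varpi=p/2+h\tau X$ lies in $[p/4,p]$ on $\Sigma_2$. Then $e^{\tau X^2/2}P_1^*e^{-\tau X^2/2}=S+A+hP'$, where
\[
S=h^2\doo_X^2+\varpi^2-H-q^2/4,\qquad A=-2\varpi h\doo_X-h^2\tau,
\]
and the bounds for $P'$ do not depend on $\tau$. The operator $S$ is symmetric, $A$ is antisymmetric, and $[S,A]=4h^2\tau(\varpi^2-h^2\doo_X^2)$. For $v\in C_0^\infty(\Sigma_2)$ we get, in $L^2$ norms,
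\[
\|(S+A)v\|^2\geq([S,A]v,v)\geq\tfrac14p^2h^2\tau\|v\|^2 .
\]
The elliptic estimate on balls of radius $h$ now gives
\[
\|hP'v\|\leq Ch\big(\|(S+A)v\|+\|v\|\big)\leq C(h+\tau^{-1/2})\|(S+A)v\| .
\]
We fix $\tau$ so large that this term can be absorbed for small $h$. Thus $\|v\|\leq Ch^{-1}\|P_1^*v\|$.

By duality $P_1$ has a linear right inverse on $L^2(\Sigma_2)$ of norm $O(h^{-1})$. Fix an integer $n>d/2+3$. A Sobolev extension and interior elliptic estimates yield a right inverse $\mathcal I\colon H^n(\Sigma_1)\to H^{n+2}(\Sigma_1)$ of norm $O(h^{-n-3})$.

By \eqref{eq:nonlinear} the equation for $r$ is $P_1r=f_h-\cQ[he^{X/h}r]$, where $h^{-N}f_h$ is regular. The arguments of $\cQ$ are linear in $r$, $h\nabla r$ and $h^2\nabla^2r$, and $H^n$ is an algebra. On the ball of radius $h^{2n+4}$ in $H^{n+2}$ the map $r\mapsto\cQ[he^{X/h}r]\in H^n$ therefore has Lipschitz constant $O(h^{-n}h^{2n+4})$. Also $\|f_h\|_{H^n}=O(h^{N-n})$. For $N=4n+8$ the map $r\mapsto\mathcal I(f_h-\cQ[he^{X/h}r])$ is a contraction of this ball. Finally $H^{n+2}\subset C^5$.
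\end{proof}

Formulas \eqref{eq:flux}--\eqref{eq:P} remain valid with $W$ in place of $W_0$. The coefficients then have three bounded derivatives $h\nabla$, which is enough below.

\subsection{Proof of lemma~\ref{lemma:layer}}
By homogeneity it suffices to treat $(\eps\varphi,\eps^{p-1}\psi)$ for one $\eps>0$. So we may assume that the $C^3$ norms of $\varphi$ and $\psi$ on a large ball are at most $\eps$, where $\eps$ is as small as we please. Let $m=\max(2-p,0)<1$. We look for $u_h=W+v$ in $\Sigma$ with
\[
v=\varphi(\lambda Y,Z)+he^{mX/h}r,\qquad r=r_1(Y,Z)+r_0,\qquad r_0|_{\doo\Sigma}=0 .
\]
We take $r_1=0$ if $p>2$, and $r_1=\lambda\psi(\lambda Y,Z)/(m\gamma_0(t_1,Y,Z))$ if $p<2$. By \eqref{eq:nonlinear} we have to solve
\begin{equation}\label{eq:r0}
P_mr_0=-P_mr_1-he^{-mX/h}L\varphi-e^{(1-m)X/h}\cQ[v].
\end{equation}
In both ranges of $p$, formula \eqref{eq:P} reads
\[
P_m=h^2\doo_X^2+|q|h\doo_X-H+hP'.
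\]

Fix $0<\nu<\min(|q|,1-m)$ and put
\[
\omega=e^{-\beta X}-e^{-\beta t_1}+e^{-\nu X/h},\qquad\omega_0=h+e^{-\nu X/h}.
\]
Then $\omega>0$ on $\ol\Sigma$. When $h\beta\leq1$ we have
\[
P_m\omega\leq(h^2\beta^2-|q|h\beta+Ch)e^{-\beta X}+(\nu^2-|q|\nu+Ch)e^{-\nu X/h},
\]
with $C$ independent of $\beta$. For a large fixed $\beta$ and small $h$ this gives $P_m\omega\leq-c\,\omega_0$. Hence $P_m$ satisfies the maximum principle, and its Dirichlet problem in $\Sigma$ is uniquely solvable. Let $|\cdot|_{k}$ denote the $C^{k,1/2}$ norm taken after dilation by $1/h$. Comparison with $\omega$ and the Schauder estimates \cite[chapter 6]{GT} give
\begin{equation}\label{eq:schauder}
\sup|r_0|/\omega+|r_0|_2\leq C\,|\omega_0^{-1}P_mr_0|_0\qquad\text{when }r_0|_{\doo\Sigma}=0 .
\end{equation}

The first two terms on the right of \eqref{eq:r0} are $O(h\eps)$, because $r_1$ and $\varphi$ do not depend on $X$. The arguments of $\cQ$ are $O(e^{-(1-m)X/h}(\eps+|r_0|_2))$. So the right side of \eqref{eq:r0}, divided by $\omega_0$, has $|\cdot|_0$ norm at most $C\eps+C(\eps+|r_0|_2)^2$. Its Lipschitz constant with respect to $r_0$ is at most $C(\eps+|r_0|_2)$. For small $\eps$, independent of $h$, the contraction principle gives a solution with
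\begin{equation}\label{eq:r0bound}
|r_0|_2\leq C\eps,\qquad|r_0|\leq C\eps\,\omega .
\end{equation}
Thus $|\nabla v|\leq C\eps e^{mX/h}$, which proves (1). At $t=0$ we have $X=O(h)$ and $W=O(h)$, which proves (2).

Let now $p<2$, so that $m=-q$. At $t=0$ the flux of $W$ is
\[
\gamma e^{(p-1)b}(\rho^{p-1}\cos\alpha)(s/h+\theta)+O(h).
\]
It tends weakly to zero, since $\rho^{p-1}\cos\alpha$ has mean zero by \eqref{eq:wolff}. It remains to study the divergence free field $\mathbf F_h=\cA^*(\nabla u_h)-\cA^*(\nabla W)$. By \eqref{eq:flux} it is bounded, and
\[
\mathbf F_h=\gamma_0(mr\,e_X+h\mathsf K\nabla r)+O(\omega_0).
\]
The error tends to zero in $L^1$. The term $h\gamma_0\mathsf K\nabla r$ tends to zero in distributions, because $r$ and $\dive\mathsf K$ are bounded. So every weak-$*$ limit of $\mathbf F_h$ in $(0,t_1)\times Q''$ has the form $m\gamma_0\bar r\,e_X$, where $\bar r$ is a weak-$*$ limit of $r$. This limit is divergence free, so $\gamma_0\bar r$ does not depend on $X$. By \eqref{eq:r0bound} we have $|\bar r-r_1|\leq C(t_1-X)$. Letting $X\to t_1$ we find that the limit is $\lambda\psi(\lambda Y,Z)e_X$.

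Let $\zeta$ be a test function supported in the interior of $Q'$. Let $\chi$ be a cutoff equal to $1$ near $0$ and supported in $(-\infty,t_0)$. The function $\eta=\chi(X)\zeta(\lambda Y,Z)$ equals $\zeta+O(h)$ on $t=0$. Therefore
\[
\int_{t=0}\big(\cA_t(\nabla u_h)-\cA_t(\nabla W)\big)\zeta\,dy'=-\int_{t>0}\mathbf F_h\cdot\nabla\eta\,d\bX+o(1)\to\int\psi\zeta\,dy' .
\]
The fluxes at $t=0$ are bounded, so (3) follows.\qed

\section{Runge approximation}\label{sec:runge}
Let $G$ be a bounded open set, and let $U\subset G$ be a connected open set in which the conductivity is $C^\infty$. Fix a ball $B_0\Subset U$. Consider balls $B=B(x_1,R)\Subset U$ and $B'=B(x_2,R')\Subset U$ with
\begin{equation}\label{eq:move}
R^2=R'^2+2\delta^2,\qquad\delta=|x_1-x_2|>0 .
\end{equation}
If $F\subset U$ is a finite union of balls, we call the passage from $F\cup B'$ to $F\cup B$ a \emph{move}.

\begin{lemma}\label{lemma:chain}
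Every compact subset of $U$ lies in a finite union of balls $K$, with $B_0\subset K\Subset U$, that can be reduced to $B_0$ by finitely many moves.
\end{lemma}
\begin{proof}
Choose $r$ so that $2r$ is less than the radius of $B_0$ and every point of the compact set can be joined to the centre of $B_0$ by a polygonal path at distance more than $3r$ from $\doo U$. Let $K$ be the union of $B_0$ and finitely many balls of radius $r$ that are centred in the set and cover it. Move these balls, one at a time, along their paths in steps of length at most $\delta$. Along a path of length $l$ the squared radius grows by at most $2l\delta$. For small $\delta$ the radius stays below $2r$, and the ball ends inside $B_0$.
\end{proof}

\begin{lemma}[Moving the boundary]\label{lemma:step}
Let $K=F\cup B$ and $K'=F\cup B\cup B'$, with $B,B'$ as in \eqref{eq:move}. Let $u\in W_0^{1,p}(G)$ be smooth near $\ol{B'}$, and let $\eps>0$. Then there is $v\in W^{1,p}_0(G)$ with $v=u$ outside $B'$ and
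\[
D^K(v)\leq D^{K'}(u)+\eps .
\]
\end{lemma}
\begin{proof}
\emph{Coordinates.} Let $\mathcal L=\ol{B'}\setminus B$ and $e=(x_2-x_1)/\delta$. For $x\in\mathcal L$ we have
\[
2\delta(x-x_2)\cdot e=|x-x_1|^2-|x-x_2|^2-\delta^2\geq\delta^2 .
\]
So $\mathcal L$ is a compact subset of the open half-space $(x-x_2)\cdot e>0$. Choose a unit vector $e_1\perp e$. In the half-space write
\[
x=x_2+R'e^{-t}\big(\sin s\;e_1+\cos s\;\vartheta(z)\big),\qquad|s|<\pi/2,
\]
where $\vartheta$ parametrises the open hemisphere $\{\vartheta\perp e_1;\ |\vartheta|=1,\ \vartheta\cdot e>0\}$ by $\R^{d-2}$. The Euclidean metric is a scalar multiple of $dt^2+ds^2+\cos^2s\,|d\vartheta|^2$. The equation therefore takes the form \eqref{eq:layer}, with a new smooth weight. The sphere $\doo B'$ is $t=0$. We choose $Q$ so that $\mathcal L\subset[0,t_0)\times\operatorname{int}Q'$.

\emph{The competitor.} Apply lemma~\ref{lemma:layer} with $\varphi=u|_{t=0}$ on $Q'$ and with a function $\psi$ to be chosen later. Put
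\[
g_h=\cA_t(\nabla u_h)|_{t=0},\qquad\zeta_h=\big(\varphi-u_h(0,\cdot)\big)(1-t/h)_+ .
\]
Both $g_h$ and $\nabla\zeta_h$ are bounded. Let $\chi$ be a smooth cutoff that equals $1$ on $\mathcal L$ and is supported in $[0,t_0)\times\operatorname{int}Q'$. Define $v_h=u+\chi(u_h+\zeta_h-u)$ in $B'$ and $v_h=u$ elsewhere. The traces on $\doo B'$ match, so $v_h\in W_0^{1,p}(G)$.

Let $w\in\mathcal W_K$, and let $\Eo$ be the energy in $G\setminus B'$. Since $w=0$ in $B$, the function $w$ changes the energy of $v_h$ only in $G\setminus B'$ and in $\mathcal L$. The energies of $v_h$ and $u_h$ in $\mathcal L$ differ by $O(h)$, and $\int_{\mathcal L}\cA(\nabla u_h)\cdot\nabla\zeta_h=O(h)$. Since $u_h$ is a solution, $\int_{\mathcal L}\cA(\nabla u_h)\cdot\nabla w=-\int_{t=0}g_hw\,dy'$. Hence
\begin{equation}\label{eq:expansion}
E(v_h+w)-E(v_h)=\Eo(u+w)-\Eo(u)-\int_{t=0}g_hw\,dy'+J_h(w)+O(h),
\end{equation}
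where the error does not depend on $w$ and
\[
J_h(w)=\int_{\mathcal L}\gamma\,\cB(\nabla u_h,\nabla w+\nabla\zeta_h)\,dx\geq0 .
\]

Let $\mathcal W$ be the space of restrictions of elements of $\mathcal W_K$ to $G\setminus\ol{B'}$. The Poincar\'e inequality holds in $\mathcal W$, and the trace map $\mathcal W\to L^p(\doo B')$ is compact. Traces vanish on $\doo B'\cap B$. An element with zero trace, extended by zero, belongs to $\mathcal W_{K'}$. We thus have the following fact.
\begin{itemize}
\item[$(*)$] If $w_n\in\mathcal W$ and the traces of $w_n$ tend to zero in $L^p$, then
\[
\liminf\Eo(u+w_n)-\Eo(u)\geq-D^{K'}(u).
\]
\end{itemize}

\emph{The case $p>2$.} Take $\psi=0$. By \eqref{eq:bregman} and lemma~\ref{lemma:layer}(1),
\[
\int_{Q}e^{qt/h}|\nabla w|^2\,dy\leq C(J_h(w)+h).
\]
Since $w$ vanishes at $t=t_0$ and $q>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trace}
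\int_{t=0}w^2\,dy'\leq\frac hq\int_Qe^{qt/h}|\doo_tw|^2\,dy\leq Ch(J_h(w)+h).
\end{equation}
So the boundary term in \eqref{eq:expansion} is at most $J_h(w)/2+Ch$ in absolute value. Let $v_h+w_h$ be the $K$-minimiser. Then
\[
0\geq-D^K(v_h)\geq\Eo(u+w_h)-\Eo(u)+J_h(w_h)/2-Ch .
\]
It follows that $J_h(w_h)$ and $\Eo(u+w_h)$ are bounded. By \eqref{eq:trace} the traces of $w_h$ tend to zero in $L^2$, and hence in $L^p$ by compactness. Now $(*)$ gives $\limsup D^K(v_h)\leq D^{K'}(u)$.

\emph{The case $p<2$.} For $g\in L^{p'}(Q')$ define
\[
\mathcal N(g)=\min_{w\in\mathcal W}\Big(\Eo(u+w)-\Eo(u)-\int_{t=0}gw\,dy'\Big).
\]
By compactness of the trace, $\mathcal N$ is continuous along weakly convergent sequences. Let $w_n$ minimise $\Eo(u+w)+\frac np\int_{t=0}|w|^p\,dy'$ in $\mathcal W$. Its trace tends to zero as $n\to\infty$. Put $\psi_n=-n|w_n|^{p-2}w_n$ on $t=0$. By the Euler--Lagrange equation and convexity, $w_n$ attains the minimum in $\mathcal N(\psi_n)$. Therefore $\mathcal N(\psi_n)\geq\Eo(u+w_n)-\Eo(u)$. By $(*)$ and density there is a smooth $\psi$ with $\mathcal N(\psi)\geq-D^{K'}(u)-\eps/2$. We use this $\psi$ in lemma~\ref{lemma:layer}. Dropping $J_h$ from \eqref{eq:expansion} gives
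\[
-D^K(v_h)\geq\mathcal N(g_h)-Ch\to\mathcal N(\psi).
\]
In both cases we take $v=v_h$ with $h$ small.
\end{proof}

\begin{lemma}\label{lemma:runge}
For every $U$-minimiser $u$ there are $B_0$-minimisers $u_n$ such that $u_n\to u$ and $\nabla u_n\to\nabla u$ in $L^p(G\setminus U)$.
\end{lemma}
\begin{proof}
By lemma~\ref{lemma:energy}(2) and (3), $u$ is a limit in $W_0^{1,p}(G)$ of $K_n$-minimisers, with sets $K_n$ as in lemma~\ref{lemma:chain}. So it suffices to consider one move. Let $u$ be an $(F\cup B')$-minimiser. Choose $u_n\to u$ in $W_0^{1,p}(G)$ with $u_n$ smooth near $\ol{B'}$. Then $D^{F\cup B\cup B'}(u_n)\to0$. Lemma~\ref{lemma:step} gives $v_n$ with $v_n=u_n$ outside $B'$ and $D^{F\cup B}(v_n)\to0$. By lemma~\ref{lemma:energy}(3) and the Poincar\'e inequality, the corresponding $(F\cup B)$-minimisers converge to $u$ in $W^{1,p}(G\setminus\ol{B'})$.
\end{proof}

The next lemma replaces unique continuation in the inverse problem.

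\begin{lemma}[Transfer of data]\label{lemma:transfer}
Let $\gamma_1,\gamma_2$ be conductivities on $G$ that are equal and $C^\infty$ in $U$. If $E_1^{B_0}=E_2^{B_0}$, then $E_1^U=E_2^U$.
\end{lemma}
\begin{proof}
Let $K,K'$ be as in lemma~\ref{lemma:step}, and suppose $E_1^K=E_2^K$. Let $u$ be smooth near $\ol{B'}$, and let $v$ be given by that lemma for $\gamma_1$. Choose $w\in\mathcal W_{K'}$ with $E_2(u+w)=E_2^{K'}(u)$. In $B'$ we have $w=0$ and $\gamma_1=\gamma_2$, and outside $B'$ we have $v=u$. Therefore
\[
E_2^{K'}(u)-E_1(u)=E_2(v+w)-E_1(v)\geq E_2^K(v)-E_1(v)=-D_1^K(v)\geq-D_1^{K'}(u)-\eps .
\]
Hence $E_2^{K'}(u)\geq E_1^{K'}(u)$. By symmetry and density $E_1^{K'}=E_2^{K'}$, and then $E_1^{F\cup B'}=E_2^{F\cup B'}$ by lemma~\ref{lemma:energy}(1). So equality of the energies passes backwards through every move. Lemmas~\ref{lemma:chain} and~\ref{lemma:energy}(2) complete the proof.
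\end{proof}

To apply these lemmata to $\Omega$, we attach a small ball $O_1\Subset O$ with the same centre as $O$:
\begin{equation}\label{eq:cap}
G=\Omega\cup O_1,\qquad B_0\Subset O_1\setminus\ol\Omega .
\end{equation}
A smooth conductivity extends to a positive $C^\infty$ function on $G$. Let $\chi\in C_0^\infty(O)$ equal $1$ near $\ol{O_1}$. For $v\in W_0^{1,p}(G)$ we have $(1-\chi)v\in W_0^{1,p}(\Omega)$, so the boundary values of $v|_\Omega$ are those of $\chi v$.

\begin{proof}[Proof of theorem~\ref{thm:runge}]
Choose $O_1$ disjoint from $K$. Then $U=G\setminus K$ is connected. Multiply $u$ by a cutoff that equals $1$ near $K$. The result is a $U$-minimiser, since elements of $\mathcal W_U$ are supported in $K$. Apply lemma~\ref{lemma:runge} and take $f_n=\chi u_n$.
\end{proof}

We shall use the following consequence.

\begin{lemma}\label{lemma:noncritical}
Let $\gamma$ be $C^\infty$ in the connected set $G$, and let $x_0\in G\setminus\ol{B_0}$. Then some $B_0$-minimiser $u$ has $\nabla u(x_0)\neq0$.
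\end{lemma}
\begin{proof}
Lemma~\ref{lemma:layer} with $\mathsf k=I$ gives a solution without critical points near a small ball $\ol{B(x_0,r)}$. Cut it off and apply lemma~\ref{lemma:runge} with $U=G\setminus\ol{B(x_0,r)}$. By the interior $C^{1,\alpha}$ estimates, the gradients of the approximating solutions converge at $x_0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
Assume from now on that $\Lambda^\Gamma_{\gamma_1}=\Lambda^\Gamma_{\gamma_2}$. Let $f$ have compact support in $O$, and let $u$ solve \eqref{eq:p-laplace} for $\gamma_1$. Using $u$ as a competitor for $\gamma_2$ gives the familiar monotonicity inequality
\begin{equation}\label{eq:mono}
\int_\Omega(\gamma_1-\gamma_2)|\nabla u|^p\,dx\leq0 .
\end{equation}

\subsection{Boundary determination}
We concentrate the energy near a boundary point, as in \cite{KV0}. The conductivities are only measurable, so we find the boundary values by the Borsuk--Ulam theorem. Write $\Omega\cap O=\{x\in O;\ x_d>\phi(x')\}$. We use the bi-Lipschitz coordinates $y=(x',x_d-\phi(x'))$.

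\begin{lemma}\label{lemma:localised}
There is no point of $\Gamma$ near which $\gamma_1-\gamma_2\geq c\,y_d^{\,l}$ almost everywhere in $\Omega$, with $c>0$ and $l\geq0$.
\end{lemma}
\begin{proof}
Suppose there is such a point. Put $Q_r=(-r,r)^{d-1}\times(0,r)$. After translation and scaling, the inequality holds in $Q_2$ and $\ol{Q_2}$ lies in $O$. Divide $Q_2\setminus Q_1$ into $N\leq Cn^d$ cubes of side $1/n$. Choose $N+1$ functions $f_i=(\varrho-|y-y_i|)_+$ with disjoint supports and with centres $y_i$ on the base of $Q_{1/2}$, where $\varrho=cN^{-1/(d-1)}$ with $c$ small.

For $f=\sum c_if_i$ with $\max|c_i|=1$, let $u$ be the solution for $\gamma_1$. The vector of the means of $u$ over the $N$ cubes is a continuous odd function of $(c_i)$. By the Borsuk--Ulam theorem we can choose $f$ so that all these means vanish. Note that $\int_\Omega|\nabla u|^p\leq C$.

Let $e_j$ be the integral of $|\nabla u|^p$ over $\Omega\setminus Q_{1+j/n}$. Test the equation with $\eta u$, where $0\leq\eta\leq1$, $\eta=0$ in $Q_{1+j/n}$, $\eta=1$ outside $Q_{1+(j+1)/n}$, and $|\nabla\eta|\leq Cn$. The Poincar\'e inequality on the small cubes gives $e_{j+1}\leq C(e_j-e_{j+1})$. Hence $e_n\leq C\theta^n$ for some $\theta<1$ independent of $n$.

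On the other hand, $u$ has mean zero over $Q_2\setminus Q_1$, and $\int_{y_d=0}|f|\geq c\varrho^d$. The trace, Poincar\'e and H\"older inequalities give, for every $\tau>0$,
\[
\varrho^d\leq C\int_{Q_2}|\nabla u|\leq C\tau^{1/p'}+C\tau^{-l/p}\Big(\int_{Q_2}y_d^{\,l}|\nabla u|^p\Big)^{1/p}.
\]
Take $\tau$ to be a small multiple of $\varrho^{dp'}$. Then $\int_{Q_2}y_d^{\,l}|\nabla u|^p\geq cn^{-A}$ for some $A$ independent of $n$. So the integral in \eqref{eq:mono} is at least $cn^{-A}-C\theta^n$. This is positive for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:boundary}]
Let $\sigma\in C^k(O)$ agree with $\gamma_1-\gamma_2$ in $\Omega\cap O$. Suppose $l\leq k$ and $\doo_d^j\sigma=0$ on $\Gamma$ for all $j<l$. If $\doo_d^l\sigma\neq0$ at a point of $\Gamma$, Taylor's formula gives $\pm\sigma\geq c\,y_d^{\,l}$ near that point. This contradicts lemma~\ref{lemma:localised}, possibly after exchanging $\gamma_1$ and $\gamma_2$. So $\doo_d^l\sigma=0$ on $\Gamma$ for all $l\leq k$.

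If a $C^1$ function and its $\doo_d$ derivative vanish on $\Gamma$, then so does its gradient. Indeed, this holds by the chain rule wherever $\phi$ is differentiable, and such points are dense. The other derivatives of $\sigma$ now vanish by induction on their order in $x'$.
\end{proof}

\subsection{The two special cases}
Suppose that both conductivities are smooth. By theorem~\ref{thm:boundary} their difference vanishes to infinite order on $\Gamma$. They therefore extend to $C^\infty$ conductivities on the set $G$ of \eqref{eq:cap} that agree outside $\Omega$. Minimising first over $W_0^{1,p}(\Omega)$ and using the equality of the DN maps, we get
\begin{equation}\label{eq:start}
E_1^{B_0}=E_2^{B_0}.
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:special}]
In case (1), inequality \eqref{eq:mono} shows that $(\gamma_1-\gamma_2)|\nabla u|^p=0$ almost everywhere in $\Omega$ for every $B_0$-minimiser $u$ of $\gamma_1$. By lemma~\ref{lemma:noncritical}, $\gamma_1=\gamma_2$ almost everywhere near each point of $\Omega$.

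In case (2), choose $O_1$ disjoint from $\ol{\Omega'}$ and let $U=G\setminus\ol{\Omega'}$. By \eqref{eq:start} and lemma~\ref{lemma:transfer} we have $E_1^U=E_2^U$. Since $\mathcal W_U=W_0^{1,p}(\Omega')$, the minimal energies in $\Omega'$ agree for all boundary values. Their derivatives are the DN maps of $\Omega'$, so theorem~\ref{thm:full} applies.
\end{proof}

\subsection{Linearisation}
Where $\nabla u\neq0$, the linearised equation has the coefficient matrix
\begin{equation}\label{eq:A}
A=\gamma|\nabla u|^{p-2}\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big).
\end{equation}
The next lemma allows $u$ to have an arbitrary critical set away from the region of interest. Second variations are used in the same way in \cite[section 2]{QXZZ}.

\begin{lemma}\label{lemma:green}
Let $u\in W_0^{1,p}(G)$. Let $V\Subset G$ be a ball such that $\gamma$ and $u$ are smooth and $\nabla u\neq0$ on $\ol V$. Let $B_1$ and $V'$ be disjoint balls in $V$. There is a symmetric kernel $\cG$ on $V'\times V'$, smooth off the diagonal, such that $-\dive(A\nabla\cG(\cdot,y))=\delta_y$ and, for all $f\in C_0^\infty(V')$,
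\begin{equation}\label{eq:second}
\lim_{\eps\to0}\ \min_{w\in\mathcal W_{B_1}}\int_G\big(\eps^{-2}\gamma\cB(\nabla u,\eps\nabla w)-fw\big)\,dx=-\frac12\iint\cG(x,y)f(x)f(y)\,dx\,dy .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal Z=\{\nabla u=0\}$ and $\mathfrak a(w)=\int_{G\setminus \mathcal Z}A\nabla w\cdot\nabla w$. If $p>2$, let $\mathcal H$ be the Hausdorff completion of $\mathcal W_{B_1}$ with respect to $\mathfrak a$. If $p<2$, let $\mathcal H$ consist of those $w\in\mathcal W_{B_1}$ with $\nabla w=0$ on $\mathcal Z$ and $\mathfrak a(w)<\infty$. The latter space is complete, since $\|\nabla w\|_p^2\leq C\mathfrak a(w)$ by H\"older's inequality. In both cases $\mathcal H$ contains $C_0^\infty(V')$. By the Poincar\'e inequality, restriction maps it continuously into $H^1(V)$.

Let $\cG f\in\mathcal H$ minimise $\frac12\mathfrak a(w)-\int fw$. This defines a symmetric operator on $L^2(V')$ with $-\dive(A\nabla\cG f)=f$ in $V'$. The difference between it and the Dirichlet Green operator of $V'$ has a distribution kernel that solves the homogeneous equation in each variable. That kernel is therefore smooth. The minimum value is the right side of \eqref{eq:second}.

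The inequality $\limsup\leq$ in \eqref{eq:second} follows by inserting a fixed $w\in\mathcal W_{B_1}$ (belonging to $\mathcal H$ if $p<2$) and using \eqref{eq:bregman} and dominated convergence.

For the converse let $w_\eps$ be the minimisers. By \eqref{eq:bregman},
\[
\int_G(|\nabla u|+\eps|\nabla w_\eps|)^{p-2}|\nabla w_\eps|^2\leq C\int fw_\eps .
\]
If $p>2$, this bounds $w_\eps$ in $\mathcal H$. If $p<2$, H\"older's inequality gives $\|\nabla w_\eps\|_p\leq C(1+\eps\|\nabla w_\eps\|_p)^{2-p}$. So $w_\eps$ is bounded in $W^{1,p}_0(G)$, and $\int_{\mathcal Z}|\nabla w_\eps|^p\leq C\eps^{2-p}$. Let $w$ be a weak limit in the respective space. Let $\xi$ be a bounded vector field supported in $\{1/n\leq|\nabla u|\leq n\}$. On that set we bound the convex function $\cB(\nabla u,\cdot)$ from below by its tangent plane at $\eps\xi$, and elsewhere by zero. This gives
\[
\liminf\int_G\eps^{-2}\gamma\cB(\nabla u,\eps\nabla w_\eps)\geq\int\Big(A\xi\cdot\nabla w-\frac12A\xi\cdot\xi\Big).
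\]
The supremum of the right side over $n$ and $\xi$ is $\frac12\mathfrak a(w)$. Thus $w\in\mathcal H$ and \eqref{eq:second} holds.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}
Let $U$ be the component of the interior of $\{x\in G;\ \gamma_1=\gamma_2\}$ that contains $B_0$. Suppose $U\neq G$. Then some ball $B\subset U$ has a point $x_0\in G\setminus U$ on its boundary. We show that $\gamma_1=\gamma_2$ near $x_0$, which is a contradiction.

\emph{A common background.} By \eqref{eq:start} and lemma~\ref{lemma:transfer}, $E_1^U=E_2^U$. By lemma~\ref{lemma:noncritical} there is a $B_0$-minimiser $u_1$ for $\gamma_1$ with $\nabla u_1(x_0)\neq0$. Let $u_2$ be the $U$-minimiser for $\gamma_2$ that equals $u_1$ in $U$. Then
\[
E_2(u_2)=E_1^U(u_1)=E_1^{B_0}(u_1)=E_2^{B_0}(u_2),
\]
so $u_2$ is a $B_0$-minimiser for $\gamma_2$. By continuity $\nabla u_2(x_0)=\nabla u_1(x_0)$. Hence both solutions are smooth and have no critical points on the closure of a small ball $V$ centred at $x_0$.

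\emph{Equality of the Green kernels.} Choose a ball $B_1\subset V\cap U$ and a ball $V'\subset V$ centred at $x_0$ and disjoint from $B_1$. Let $A_j$ and $\cG_j$ be given by \eqref{eq:A} and lemma~\ref{lemma:green}. The functional $l_j(w)=\int\gamma_j|\nabla u_j|^{p-2}\nabla u_j\cdot\nabla w$ vanishes on $\mathcal W_{B_0}$. It therefore depends only on the values of $w$ near $\ol{B_0}$, and $l_1=l_2$. Now
\[
\min_{w'\in\mathcal W_U}\int_G\gamma_j\cB(\nabla u_j,\nabla w+\nabla w')=E_j^U(u_j+w)-E_j^U(u_j)-l_j(w),
\]
and the right side does not depend on $j$. So the minima in \eqref{eq:second} agree for $j=1,2$ when $f$ is supported in $N_0=V'\cap B$. By polarisation $\cG_1=\cG_2$ on $N_0\times N_0$.

\emph{A local isometry.} Since $d\geq3$, we can define metrics on $V'$ by $\sqrt{\det g_j}\,g_j^{-1}=A_j$. They agree on $N_0$, and $\cG_j$ is a local Green kernel for $g_j$. Fix a ball $B_2\Subset N_0$. For $f\in C_0^\infty(B_2)$ the functions $\cG_jf$ are $g_j$-harmonic near $x_0$ and agree on $N_0$.

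The $2$-jets of the functions $\cG_1f$ at $x_0$ fill the hyperplane $\Delta_{g_1}v(x_0)=0$. We recall the standard argument (cf.\ \cite{Malgrange} and \cite[section 2]{OpenAI}). Let $S$ be a distribution of order at most two, supported at $x_0$, that annihilates all these functions. Then $\cG_1S$ vanishes in $B_2$. By unique continuation for linear equations it is supported at $x_0$. An elliptic operator of second order raises the order of such a distribution by exactly two, so $\cG_1S$ is a multiple of $\delta_{x_0}$. Hence $S$ is a multiple of $v\mapsto\Delta_{g_1}v(x_0)$, as claimed.

We can therefore choose $d$ sources for which the functions $\cG_1f$ form a harmonic chart $\mathbf x_1$ near $x_0$. The corresponding functions $\cG_2f$ form a harmonic chart $\mathbf x_2$, equal to $\mathbf x_1$ on $N_0$. Finitely many further sources supply the Hessians required in theorem~\ref{thm:extension}. That theorem shows that $\Xi=\mathbf x_2^{-1}\circ\mathbf x_1$ is an isometry from $g_1$ to $g_2$ near $x_0$. It is the identity on $N_0$ near $x_0$.

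\emph{Removing the change of variables.} This step follows \cite{CF,LL,QXZZ}. We have $A_j\nabla u_j=(p-1)\gamma_j|\nabla u_j|^{p-2}\nabla u_j$, so $u_j$ is $g_j$-harmonic. Thus $u_2\circ\Xi$ and $u_1$ are $g_1$-harmonic and agree on an open set. They are therefore equal near $x_0$. By \eqref{eq:A},
\[
\gamma_j|\nabla u_j|^{p-2}I=A_j-\frac{p-2}{p-1}\,\frac{A_j\nabla u_j\otimes A_j\nabla u_j}{A_j\nabla u_j\cdot\nabla u_j}.
\]
So the pair $(g_j,u_j)$ determines the Euclidean conformal class in a way that does not depend on coordinates. Hence $\Xi$ is conformal in the Euclidean sense. By Liouville's theorem it is a M\"obius map, and it is the identity because it fixes an open set. It follows that $A_1=A_2$ and $u_1=u_2$ near $x_0$. By \eqref{eq:A}, $\gamma_1=\gamma_2$ near $x_0$.\qed

\end{document}
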